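\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\vt}{\vartheta}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title[Conformal Gauss-Bonnet for Singular Sets]{$Q$-Curvature Measures and Conformal Gauss-Bonnet for Singular Sets}
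\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C18, 53C65; Secondary 53C40.}

\begin{document}

\begin{abstract}
We show that, in every dimension, Chern's form on the unit sphere bundle can be corrected so that it changes linearly under conformal change of the metric. The exterior derivative of the corrected form is given by Branson's $Q$-curvature and a pointwise conformal invariant. Integration over normal cycles then yields a $Q$-curvature measure and a conformal Gauss-Bonnet formula for polyhedra, convex bodies, sets of positive reach and subanalytic sets. The form is unique on conformally flat manifolds. In dimension four we give it explicitly and recover the theorems of Chang-Qing and McKeown.
\end{abstract}

\maketitle

\section{Introduction}

The Gauss-Bonnet formula on a surface has two useful features. It holds for very singular domains, and each of its terms changes linearly under a conformal change of the metric. The first feature survives in higher dimensions: the formula of Allendoerfer-Weil and Chern \cite{aw43,c44,c45} extends to convex bodies, sets of positive reach and subanalytic sets \cite{f59,z86,fu94}. The second does not, since the Pfaffian and its boundary terms depend nonlinearly on the conformal factor.

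On closed manifolds of even dimension $n$, linearity is restored by Branson's $Q$-curvature \cite{b95}. If $\tilde g=e^{2\omega}g$, then
\begin{equation}\label{QPeq}
e^{n\omega}\widetilde Q=Q+P_n\omega,
\end{equation}
where $P_n=(-\Delta)^{n/2}+\cdots$ is the critical GJMS operator \cite{gjms92}. In dimension four, $8\pi^2\chi=\int(Q+\frac14|W|^2)\,dv$, with $W$ the Weyl tensor \cite{bg94}. Alexakis's theorem \cite{a12} gives a formula of the same shape in all even dimensions; see \cite{cklty} for related explicit formulas.

Chang and Qing \cite{cq97} found the corresponding boundary terms in dimension four, and McKeown \cite{m21} found the terms along a corner of codimension two. If the boundary of a compact four-manifold $A$ consists of hypersurfaces $M$ and $N$, meeting along $\Sigma$ at angles in $(0,\pi)$, his formula is
\begin{equation}\label{Meq}
\begin{split}
4\pi^2\chi(A)={}&\int_A\Big(\frac18|W|^2+\frac12Q\Big)+\int_M(\mathcal L_M+T_M)\\
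&+\int_N(\mathcal L_N+T_N)+\oint_\Sigma(G+U).
\end{split}
\end{equation}
Here $\mathcal L$ and $G$ are pointwise conformal invariants, while $e^{3\omega}\widetilde T=T+P_3\omega$ and $e^{2\omega}\widetilde U=U+P_2^b\omega$ for conformally invariant linear operators $P_3$ and $P_2^b$. A prescription problem for $U$ is studied in \cite{clmny}. For smooth boundaries, higher-dimensional analogues of the pair $T/P_3$ were constructed by Case and Luo \cite{cl21} and by Gover and Peterson \cite{gp21}.

These constructions treat one smooth stratum at a time, and they involve derivatives of the mean curvature. They do not apply at the tip of a cone, or on the boundary of a general convex body. In this paper we remove the restrictions on the dimension and on the shape of the boundary. All the boundary terms, in every codimension, come from a single differential form on the sphere bundle. As a result, the conformal Gauss-Bonnet formula holds wherever Chern's formula does.

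To state the results, let $(X,g)$ be an oriented Riemannian manifold without boundary, of dimension $n\ge3$ and not necessarily compact. Let $\pi:SX\to X$ be the unit sphere bundle. We identify it with the bundle of oriented tangent hyperplanes, which does not depend on $g$. Put
\[
\kappa=((n-2)!!)^2,\qquad c_n=\kappa\,|S^{n-1}|,
\]
so that $c_4=8\pi^2$. For odd $n$ we set $Q=0$ and $P_n=0$. A form on $SX$ is \emph{natural} if it is given by a universal polynomial expression in the curvature and its covariant derivatives; see Section \ref{chernsec}.

\begin{theorem}\label{formthm}
For every $n\ge3$ there are a natural form $\tau\in\Omega^{n-1}(SX)$, a natural linear differential operator $B:C^\infty(X)\to\Omega^{n-1}(SX)$, and a natural scalar $\cW$, which is zero for odd $n$, such that
\begin{equation}\label{dtaueq}
d\tau=-\pi^*\big((Q+\cW)\,dv_g\big),\qquad \int_{S_xX}\tau=c_n\quad(x\in X),
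\end{equation}
and such that, under the conformal change $\tilde g=e^{2\omega}g$,
\begin{equation}\label{lineq}
\tilde\tau=\tau+B\omega,\qquad \widetilde B=B,\qquad \widetilde\cW=e^{-n\omega}\cW.
\end{equation}
\end{theorem}

We call a compact set $A\subset X$ \emph{admissible} if it has a normal cycle $\nc(A)$ for which Chern's formula holds (Definition \ref{admdef}). Examples are submanifolds with corners of any codimension, arbitrary polyhedra, sets of positive reach and subanalytic sets. For such a set and for $u\in C^\infty(X)$, define signed measures on Borel sets $E\subset X$ by
\begin{align*}
\cQ_A(E)&=\int_{A\cap E}Q\,dv_g+\int_{\nc(A)\cap\pi^{-1}E}\tau,\\
(\cP_Au)(E)&=\int_{A\cap E}P_nu\,dv_g+\int_{\nc(A)\cap\pi^{-1}E}Bu.
\end{align*}
We call $\cQ_A$ the \emph{$Q$-curvature measure} of $A$.

\begin{theorem}\label{gbthm}
For every admissible set $A\subset X$,
\begin{equation}\label{gbeq}
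c_n\,\chi(A)=\int_A\cW\,dv_g+\cQ_A(X).
\end{equation}
Under $\tilde g=e^{2\omega}g$, we have the identities of measures $\widetilde\cQ_A=\cQ_A+\cP_A\omega$ and $\widetilde\cP_Au=\cP_Au$.
\end{theorem}

The measure $\cQ_A$ inherits the additivity and continuity of the normal cycle. For example, on convex bodies in a chart it is weakly continuous in the Hausdorff metric (see \cite{af08}), so the terms at corners and vertices are limits of the term on a smooth boundary. When $A$ has smooth faces, $\cQ_A$ has a density on each of them.

\begin{corollary}\label{facecor}
Let $A$ be a compact submanifold with corners of any codimension, or a finite subcomplex of a smooth triangulation of $X$. Each open face $F$ of dimension $k<n$ carries a locally determined function $Q_F$ and a linear operator $P_F:C^\infty(X)\to C^\infty(F)$, of order at most $k$, such that $e^{k\omega}\widetilde Q_F=Q_F+P_F\omega$, $\widetilde P_F=e^{-k\omega}P_F$, and
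\[
c_n\,\chi(A)=\int_A(Q+\cW)\,dv_g+\sum_F\int_FQ_F\,dv_F.
\]
\end{corollary}

The second case allows reentrant angles and any number of faces at a vertex. The operators also come from a symmetric energy, as those of Case \cite{c18} do on smooth boundaries in dimension four.

\begin{theorem}\label{symthm}
The operator $B$ constructed in the proof of Theorem \ref{formthm} extends to a conformally invariant bilinear differential operator $B(u_1,u_2)\in\Omega^{n-1}(SX)$, with $B(1,u)=Bu$ and $B(u,1)=0$, such that for every admissible $A$ the conformally invariant bilinear form
\[
\mathcal E_A(u_1,u_2)=\int_Au_1P_nu_2\,dv_g+\int_{\nc(A)}B(u_1,u_2)
\]
is symmetric.
\end{theorem}

The linear transformation law alone characterizes $\tau$ in the conformally flat case.

\begin{theorem}\label{uniqthm}
Let $\rho$ be a natural $(n-1)$-form on $SX$ such that $\rho_{e^{2\omega}g}-\rho_g$ is linear in $\omega$ for every $g$. Then there is a constant $c$ such that $\rho=c\tau$ on every locally conformally flat manifold. The same holds if, in both hypothesis and conclusion, the forms are restricted to Legendrian planes.
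\end{theorem}

Finally, let $n=4$. Let $\sP$ be the Schouten tensor, $J=\tr\sP$, $\xi$ the tautological unit vector on $SX$, and $\Phi_g$ Chern's form, normalized to restrict to the volume form on each fiber. For a boundary hypersurface, let $\mathring L$ be the tracefree second fundamental form with respect to the inward normal. Let $\nu_M$ and $\nu_N$ be the inward unit normals of $\Sigma$ in $M$ and $N$.

\begin{theorem}\label{fourthm}
For $n=4$, the conclusions of Theorem \ref{formthm} hold with $\cW=\frac14|W|^2$ and
\begin{equation}\label{foureq}
\tau=4\Phi_g+\iota_{\nabla J}dv_g+2\,d\big(\iota_{\sP\xi}\iota_\xi dv_g\big).
\end{equation}
With this choice, in the setting of \eqref{Meq},
\begin{align}
Q_M&=2(\mathcal L_M+T_M)+\dive\dive\mathring L_M,\label{QMeq}\\
Q_\Sigma&=2(G+U)+(\dive\mathring L_M)(\nu_M)+(\dive\mathring L_N)(\nu_N).\label{QSeq}
\end{align}
\end{theorem}

The extra terms in \eqref{QMeq} and \eqref{QSeq} transform linearly and cancel after integration, so we recover \eqref{Meq} and the linear laws for $T$ and $U$. They cannot be dropped: we will see that the Chang-Qing term diverges, as a measure, when an edge is rounded off.

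The form $\tau$ is obtained as a residue along the null geodesics of the asymptotically de Sitter space with conformal infinity $(X,[g])$. We use the description of $P_n$ and $Q$ due to Graham and Zworski \cite{gz03} and to Fefferman and Graham \cite{fg02}, and the tractor connection \cite{beg94}. Chern-Simons forms of this connection are familiar from the study of holographic anomalies \cite{bst04}, and natural forms on $SX$ are a standard source of curvature measures \cite{fw19}. We do not use Alexakis's theorem. All the results are proved in Section \ref{proofsec}.

\section{Background and Proof}

\subsection{Chern's Form and Normal Cycles}\label{chernsec}

Throughout, $\Delta=\dive\grad$. We will need Chern's construction \cite{c44,c45} in indefinite signature, so we recall it. Consider an oriented vector bundle of rank $m$ with a nondegenerate metric, volume form $\epsilon$, and metric connection $D$. Its curvature $\sR$ is defined by $D^2s^i=\sR^i{}_js^j$. Given a section $p$ with $\langle p,p\rangle=1$, put
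\[
\Phi_k=\epsilon\,p\,(Dp)^{m-1-2k}\,\sR^k,\qquad \Psi_k=\epsilon\,(Dp)^{m-2k}\,\sR^k,
\]
where the raised indices of the factors are contracted, in order, with those of $\epsilon$. In an orthonormal frame whose first vector is $p$, we have $(Dp)^1=0$ and $(D^2p)^i=\sR^{i1}$. With the Bianchi identity, this gives $\Psi_0=0$ and
\[
d\Phi_k=\Psi_k-\frac{m-1-2k}{2k+2}\,\Psi_{k+1}.
\]
Let $a_0=1/(m-1)!$ and $a_{k+1}=\frac{m-1-2k}{2k+2}a_k$. Then
\begin{equation}\label{cherneq}
\Phi(D,p):=\sum_{2k<m}a_k\Phi_k\qquad\text{satisfies}\qquad d\Phi(D,p)=-e(D),
\end{equation}
where $e(D)=a_{m/2}\Psi_{m/2}$ for even $m$ and $e(D)=0$ for odd $m$. Note that $e(D)$ does not involve $p$. Chern's form is $\Phi_g=\Phi(\nabla,\xi)$, formed on the bundle $\pi^*TX\to SX$. We write $d\Phi_g=-\pi^*e_g$.

On $SX$ we have the $TX$-valued one-forms $\vt=d\pi$ and $\eta=\nabla\xi$. A \emph{natural form} is a universal linear combination of complete contractions of one factor $\epsilon$ with copies of $\xi$, $\vt$, $\eta$ and $\nabla^lR$, $l\geq0$. A natural linear operator has one additional factor $\nabla^lu$ in each term. Give $\nabla^lR$ weight $l+2$ and $\nabla^lu$ weight $l$. A term is invariant under constant rescaling of $g$ exactly when its total weight equals its number of factors $\vt$. The \emph{Legendrian planes} are the $(n-1)$-planes tangent to $SX$ on which the contact form $\langle\xi,\vt\rangle$ and its differential vanish.

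\begin{definition}\label{admdef}
A compact set $A\subset X$ is \emph{admissible} if it is equipped with a compactly supported integral $(n-1)$-current $\nc(A)$ in $SX$, its normal cycle, such that
\begin{gather}
\partial\nc(A)=0,\qquad \pi_*\nc(A)=\partial[A],\label{N1}\\
|S^{n-1}|\,\chi(A)=\int_Ae_g+\int_{\nc(A)}\Phi_g.\label{N2}
\end{gather}
Here $[A]$ is the current given by integration of $n$-forms over $A$.
\end{definition}

For a smooth domain, $\nc(A)$ is the graph of the outward unit normal. For a submanifold with corners it is the union of the outer angles, and \eqref{N2} is the Allendoerfer-Weil theorem \cite{aw43} in Chern's form. Finite subcomplexes of a smooth triangulation are then admissible by inclusion-exclusion over closed simplices. Compact sets of positive reach and compact subanalytic sets are admissible by \cite{z86,fu94}, and the construction of \cite{fu94} extends to the WDC sets of \cite{pr13,fpr17}. In all these cases $\nc(A)$ does not depend on the metric. We use only \eqref{N1} and \eqref{N2}.

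\begin{lemma}\label{thomlem}
Suppose that $\alpha\in\Omega^n(X)$ and $\rho\in\Omega^{n-1}(SX)$ satisfy $d\rho=-\pi^*\alpha$, and that $\int_{S_xX}\rho=c$ for all $x$. Then $\int_A\alpha+\int_{\nc(A)}\rho=c\,\chi(A)$ for every admissible $A$.
\end{lemma}

\begin{proof}
By \eqref{N2} we may subtract a multiple of $(e_g,\Phi_g)$ and assume that $c=0$. The pair $(\alpha,-\rho)$ is a cocycle in the relative de Rham complex of the map $\pi$ \cite[\S6]{bt82}. This complex computes the cohomology of the disk bundle relative to $SX$. By the Thom isomorphism, a class of degree $n$ is determined by its integrals over the fibers, so our class is zero. That is, $\alpha=d\lambda$ and $\rho=-\pi^*\lambda+d\lambda'$ for some forms $\lambda$ on $X$ and $\lambda'$ on $SX$. The claim now follows from \eqref{N1}.
\end{proof}

\subsection{The Fefferman-Graham Collar}

Let $Z$ be a neighborhood of $X=X\times\{0\}$ in $X\times[0,\infty)_r$. On $Z\setminus X$, consider the Lorentzian metric
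\begin{equation}\label{normeq}
g_-=r^{-2}(-dr^2+g_r),\qquad g_r=g+r^2g_{(2)}+r^4g_{(4)}+\cdots,
\end{equation}
where $g_r$ is smooth and even in $r$. We orient it by $dv_-=r^{-n-1}dr\wedge dv_{g_r}$. We call $g_-$ a \emph{Fefferman-Graham metric} for $g$ if it is induced by an ambient metric $2\varrho\,dt^2+2t\,dt\,d\varrho+t^2g_\varrho$ on the hypersurface $t=1/r$, $\varrho=r^2/2$, where the dilation field has unit length. We need the following facts from \cite[Chapters 2--4]{fg12}.
\begin{itemize}
\item[(a)] Fefferman-Graham metrics exist. The coefficients $g_{(j)}$ with $j<n$, and the trace of $g_{(n)}$, are natural tensors of $g$. If $g$ is flat, we may take $g_r=g$.
\item[(b)] If $\tilde g=e^{2\omega}g$, a change of coordinates on $Z$ which is the identity on $X$ writes the same metric $g_-$ as a Fefferman-Graham metric for $\tilde g$. The new defining function is $\tilde r=re^{\omega+O(r^2)}$.
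\end{itemize}
Thus an object constructed from $g_-$ alone, without reference to $r$, is the same for $g$ and $\tilde g$.

The wave operator of $g_-$ is
\[
\Box=-(r\partial_r)^2+n\,r\partial_r-\tfrac r2\tr(g_r^{-1}\partial_rg_r)\,r\partial_r+r^2\Delta_{g_r}.
\]
Hence $\Box\log r=n+O(r^2)$, and $\Box(r^j\varphi)=j(n-j)r^j\varphi+O(r^{j+2})$ for $\varphi\in C^\infty(X)$. Solving order by order gives the following lemma.

\begin{lemma}\label{formallem}
Let $u\in C^\infty(X)$, and let $\phi\in C^\infty(Z)$ vanish on $X$. There are $y\in C^\infty(Z)$ and $w\in C^\infty(X)$ such that $y|_X=u$ and $\Box y=\phi+r^nw+O(r^{n+1})$. The function $w$ is unique, and $y$ is unique modulo $O(r^n)$. If $n$ is odd and $\phi$ is even in $r$, then $w=0$.
\end{lemma}

In particular, each $u\in C^\infty(X)$ has an extension $\hat u$, and there is a function $\Lambda$ with $\Lambda-\log r$ smooth and zero on $X$, such that
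\begin{equation}\label{boxeq}
\Box\hat u=-\kappa^{-1}r^nP_nu+O(r^{n+1}),\qquad \Box\Lambda=n-\kappa^{-1}r^nQ+O(r^{n+1}).
\end{equation}
For even $n$, the identification of the coefficients of $r^n$ with $P_nu$ and $Q$ is the result of \cite{gz03} and \cite[Theorem 3.1]{fg02}, after the formal substitution $r\mapsto ir$. (Those papers absorb the coefficient into a term $r^n\log r$ in the solution. Our constant is $\kappa=\prod j(n-j)$, taken over $j=2,4,\dots,n-2$.)

The extension $\hat u$ does not depend on the choice of $g$ in the conformal class, modulo $O(r^n)$. By (b), $\widetilde\Lambda-\Lambda$ is smooth and equals $\omega$ on $X$, and $\Box(\widetilde\Lambda-\Lambda)=O(r^n)$. Therefore
\begin{equation}\label{Lameq}
\widetilde\Lambda=\Lambda+\hat\omega+O(r^n).
\end{equation}

Next, let $\cT=\mathbb Rp\oplus TZ$ over $Z\setminus X$, with the direct sum metric in which $\langle p,p\rangle=1$ and $TZ$ carries $g_-$. Orient it so that $\epsilon(p,\cdot)=dv_-$. The tractor connection is the metric connection
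\[
D_wp=w,\qquad D_ww'=\nabla^{g_-}_ww'-g_-(w,w')\,p\qquad(w,w'\in TZ).
\]
Its curvature annihilates $p$. On $TZ$, it is the curvature tensor of $g_-$ minus the tensor of constant curvature one.

\begin{lemma}\label{traclem}
The bundle $\cT$, with its metric and connection, extends smoothly to $Z$, and $rp$ extends as a smooth section. Moreover, $\Phi(D,p)=f\,dv_-$, where $f\in C^\infty(Z)$ is even in $r$ and $f|_X=1$.
\end{lemma}

\begin{proof}
Put $\by=r^{-1}(p+r\partial_r)$ and $\bx=\frac r2(p-r\partial_r)$. For a vector field $w$ on $X$, put $\bar w=rw$. Then $\bx$ and $\by$ are null and orthogonal to every $\bar w$, while $\langle\bx,\by\rangle=1$ and $\langle\bar w,\bar w'\rangle=g_r(w,w')$. The endomorphism $K=\frac1{2r}g_r^{-1}\partial_rg_r$ is smooth, and $\nabla^{g_-}_w(r\partial_r)=-w+r^2Kw$. It follows that
\begin{gather*}
D_{\partial_r}\bx=D_{\partial_r}\by=0,\qquad D_{\partial_r}\bar w=r\,\overline{Kw},\qquad
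D_w\by=\overline{Kw},\qquad D_w\bx=\bar w-\tfrac{r^2}2\overline{Kw},\\
D_w\bar w'=\overline{\nabla^{g_r}_ww'}-g_r(Kw,w')\,\bx-g_r\big(w-\tfrac{r^2}2Kw,w'\big)\,\by.
\end{gather*}
We extend $\cT$ by declaring $\bx$, $\by$ and the $\bar w$ to be smooth. Then $D$ is smooth, and $p=r^{-1}\bx+\frac r2\by$.

Since $Dp$ is the identity of $TZ$, the term $k=0$ in \eqref{cherneq} is $dv_-$. The other terms are $dv_-$ times scalar polynomials in $\sR$ without constant term. Now $\sR$ is a smooth form with values in a smooth bundle, and $r\partial_r=\frac r2\by-r^{-1}\bx$. So its components in the frame $r\partial_r,r\partial_i$ of $TZ$ are smooth and $O(r)$. Hence $f$ is smooth and $f|_X=1$. Finally, $f$ is even because it is a scalar curvature invariant of $g_-$, which is invariant under $r\mapsto-r$.
\end{proof}

\subsection{Residues Along Null Geodesics}

Up to parametrization, the null geodesics of $g_-$ are those of $-dr^2+g_r$, which is smooth up to $X$. For each $(x,\xi)\in SX$, one of them leaves $x$ in the direction $\partial_r+\xi$. Let $\cY$ be the set of pairs consisting of such a geodesic and a point on it near $X$. There are maps
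\[
q:\cY\to SX,\qquad \gamma:\cY\to Z,
\]
which record the geodesic and the point. They do not depend on the choice of $g$ in the conformal class. Indeed, on $X$ we have $\partial_r=e^\omega\partial_{\tilde r}$, so $\partial_r+\xi$ is parallel to $\partial_{\tilde r}+e^{-\omega}\xi$. The pair $(q,r\circ\gamma)$ identifies $\cY$ with a neighborhood of $SX\times\{0\}$ in $SX\times[0,\infty)$. In the flat case, $\gamma(x,\xi,r)=(x+r\xi,r)$.

Let $\alpha$ be a $k$-form on $\cY\cap\{r>0\}$ such that $r^l\alpha$ is smooth on $\cY$ for some $l$. Write $\alpha=dr\wedge\alpha_1(r)+\alpha_2(r)$, where $\alpha_1(r)$ and $\alpha_2(r)$ are forms on $SX$. Define $\Res\alpha\in\Omega^{k-1}(SX)$ to be the coefficient of $r^{-1}$ in the expansion of $\alpha_1$. For a form $\alpha$ on $Z\setminus X$, we write $\Res\alpha$ for $\Res\gamma^*\alpha$.

\begin{lemma}\label{reslem}
The form $\Res\alpha$ does not depend on the defining function $r$. It vanishes if $\alpha$ is smooth, and
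\[
\Res d\alpha=-d\Res\alpha,\qquad \Res(r^n\varphi\,dv_-)=\pi^*(\varphi|_X\,dv_g)\quad\text{for }\varphi\in C^\infty(Z).
\]
\end{lemma}

\begin{proof}
Take vectors $w_1,\dots,w_{k-1}$ at a point of $SX$, and lift them smoothly along the fiber of $q$ over that point. The one-form $\alpha(\,\cdot\,,w_1,\dots,w_{k-1})$ on the fiber does not depend on the lifts. Its residue at $r=0$ is $(\Res\alpha)(w_1,\dots,w_{k-1})$, and the residue of a one-form in one variable is independent of the coordinate. Next, the $dr$-component of $d\alpha$ is $\partial_r\alpha_2-d_{SX}\alpha_1$, and $\partial_r\alpha_2$ has no term in $r^{-1}$. The last formula holds because $r^ndv_-=r^{-1}dr\wedge dv_{g_r}$, and $\gamma=\pi$ at $r=0$.
\end{proof}

Thus the residue of an invariantly defined form is conformally invariant \emph{pointwise}, and not only up to an exact form. The next lemma is the main step in the proof.

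\begin{lemma}\label{keylem}
There is a form $\beta\in\Omega^{n-1}(SX)$, constructed from $g_-$ alone, such that $\Res(f\,dv_-)=-d\beta$. If $g_r=g$ is flat, then $\beta=0$.
\end{lemma}

\begin{proof}
Let $D^1=\gamma^*D$. By Lemma \ref{traclem}, it is a smooth connection on $\gamma^*\cT\to\cY$. Consider the sections over $\{r>0\}$ that are smooth and parallel along the fibers of $q$. They solve a linear ODE with smooth coefficients, so they extend smoothly to $r=0$. They are the sections of a bundle $\cT_0\to SX$ with $\gamma^*\cT=q^*\cT_0$. This description shows that the extension of $\gamma^*\cT$ to $r=0$ depends only on $g_-$. Let $D^0$ be the pullback by $q$ of the restriction of $D^1$ to $\{r=0\}$. This is a second smooth metric connection on $\gamma^*\cT$, and it too depends only on $g_-$.

We claim that $\Res\Phi(D^0,p)=0$. Work locally over $SX$, and choose an affine parameter $t$ for $g_-$ on each null geodesic, depending smoothly on the geodesic. The velocity $\ell$ satisfies
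\[
D_\ell p=\ell,\qquad D_\ell\ell=\nabla^{g_-}_\ell\ell-g_-(\ell,\ell)\,p=0.
\]
Thus $p=p_0+t\ell$, where $p_0$ and $\ell$ are pulled back from sections of $\cT_0$, and $\ell$ is nowhere zero. Since $rp$ is smooth, so is $rt$. Because $D^0$ is also pulled back from $SX$, we have a finite sum
\[
\Phi(D^0,p)=\sum_{j\ge0}\big(t^j\,q^*\alpha_j+t^j\,dt\wedge q^*\alpha_j'\big).
\]
Each $t^j\partial_rt$ is the derivative of a Laurent series in $r$, and so has no residue. This proves the claim.

On $\cY\times[0,1]_s$, let $\mathbf D=(1-s)D^0+sD^1$, with the trivial connection in the $s$ direction. Let $I$ denote integration over $[0,1]$. The homotopy formula and \eqref{cherneq} give
\[
\Phi(D^1,p)-\Phi(D^0,p)=d\,I\Phi(\mathbf D,p)-Ie(\mathbf D).
\]
The last term is smooth up to $r=0$, since it does not involve $p$. Taking residues, we obtain the lemma with
\[
\beta=\Res I\Phi(\mathbf D,p).
\]
If $g_r=g$ is flat, then $g_-$ has constant curvature one and $D$ is flat. In that case $D^0=D^1$, so $\Phi(\mathbf D,p)$ has no $ds$-component and $\beta=0$.
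\end{proof}

\subsection{Proofs of Theorems}\label{proofsec}

For a function $y$ on $Z\setminus X$, let $\sigma(y)=\iota_{\grad y}dv_-$, the gradient being that of $g_-$. Then $d\sigma(y)=\Box y\,dv_-$. If $y$ is smooth on $Z$, then $r^{n-1}\sigma(y)$ is smooth. If in addition $y=O(r^n)$, then $\sigma(y)$ is smooth and has no residue.

\begin{proof}[Proof of Theorem \ref{formthm}]
By Lemmas \ref{formallem} and \ref{traclem}, there are $V\in C^\infty(Z)$ and $\cW\in C^\infty(X)$ such that
\begin{equation}\label{Veq}
V|_X=0,\qquad \Box V=n(f-1)-\kappa^{-1}r^n\cW+O(r^{n+1}),
\end{equation}
and $\cW=0$ for odd $n$. Define
\begin{equation}\label{taudef}
\tau=n\kappa\,\beta-\kappa\Res\sigma(\Lambda+V),\qquad Bu=-\kappa\Res\sigma(\hat u).
\end{equation}
No logarithm occurs here, since $\sigma(\Lambda)$ involves only $d\Lambda$. The ambiguities of order $O(r^n)$ in $\Lambda$, $V$ and $\hat u$ do not affect the residues.

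We first prove \eqref{lineq}. The objects $f$, $\beta$, $\sigma$ and $\Res$ depend only on $g_-$. So do $V$ and $\hat u$, modulo $O(r^n)$. Hence $\widetilde B=B$, and \eqref{Lameq} gives $\tilde\tau=\tau+B\omega$. Comparing \eqref{Veq} for $r$ and for $\tilde r$ gives $e^{n\omega}\widetilde\cW=\cW$.

Next, \eqref{boxeq} and \eqref{Veq} give
\[
\Box(\Lambda+V)=nf-\kappa^{-1}r^n(Q+\cW)+O(r^{n+1}).
\]
By Lemmas \ref{reslem} and \ref{keylem},
\[
d\tau=n\kappa\,d\beta+\kappa\Res\big(\Box(\Lambda+V)\,dv_-\big)=-\pi^*\big((Q+\cW)\,dv_g\big).
\]

We now prove naturality. The definitions of $\tau$, $B$ and $\cW$ make sense for any metric of the form \eqref{normeq}, so for the moment we regard the $g_{(j)}$ as independent tensors. In a coordinate chart, the construction consists of the recursion of Lemma \ref{formallem}, the Taylor expansion in $r$ of geodesics and of parallel transport (in the frame of Lemma \ref{traclem}), algebraic operations, exterior differentiation, and the integration of a polynomial in $s$. The results are therefore universal polynomials in $\xi^i$, $d\xi^i$, $dx^i$, $g^{ij}$, $\sqrt{\det g}$, and finitely many derivatives of $g$, the $g_{(j)}$ and $u$. They do not depend on the chart. Reversing the orientation changes the signs of $\tau$ and $B$ and fixes $\cW$. Evaluating in normal coordinates and applying Weyl's theorem on invariants of $O(n)$, we find that $\tau$, $Bu$ and $\cW\,dv_g$ are sums of complete contractions as in Section \ref{chernsec}, with additional factors $\nabla^lg_{(j)}$.

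The substitution $r\mapsto\lambda r$, $g\mapsto\lambda^2g$, $g_{(j)}\mapsto\lambda^{2-j}g_{(j)}$, with $\lambda$ constant, preserves $g_-$ and changes $\Lambda$ by a constant. It thus fixes $\tau$, $B$ and $\cW\,dv_g$. If we give $\nabla^lg_{(j)}$ weight $j+l$, the weight of each term therefore equals its number of factors $\vt$. For $\tau$ and $B$ this is at most $n-1$, so only the $g_{(j)}$ with $j<n$ occur. In $\cW$, the tensor $g_{(n)}$ can occur only linearly and by itself, hence only through its trace. By (a), all three objects are natural, and are independent of the choice of Fefferman-Graham metric.

It remains to compute the fiber integral. Only terms with no factor $\vt$ contribute. These have weight zero, so we may assume that $g$ is Euclidean. Then $\beta=0$, $V=0$, $\Lambda=\log r$, and $\sigma(\Lambda)=-r^{-n}dx^1\wedge\cdots\wedge dx^n$. The $dr$-component of $\gamma^*\sigma(\Lambda)$ is
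\[
-\frac{r^{-n}}{(n-1)!}\,\epsilon\,\xi\,(dx+r\,d\xi)^{n-1}.
\]
Hence $\tau=\frac{\kappa}{(n-1)!}\,\epsilon\,\xi\,(d\xi)^{n-1}$, which is $\kappa$ times the volume form of $S^{n-1}$.
\end{proof}

The last computation shows that, in Euclidean space, $\cQ_A$ is $c_n$ times Federer's Gauss curvature measure. As a check on the constants, when $n=4$ one finds $f=1+\frac1{64}r^4|W|^2+O(r^6)$, and \eqref{Veq} returns the expected value $\cW=\frac14|W|^2$.

\begin{proof}[Proof of Theorem \ref{gbthm} and Corollary \ref{facecor}]
Equation \eqref{gbeq} follows from \eqref{dtaueq} and Lemma \ref{thomlem}. The transformation laws follow from \eqref{QPeq}, \eqref{lineq}, and the conformal invariance of $P_nu\,dv_g$.

If $A$ is a submanifold with corners, the part of $\nc(A)$ over an open face $F$ is the bundle of outer angles of $F$. Define $Q_F\,dv_F$ and $P_Fu\,dv_F$ to be the integrals of $\tau$ and $Bu$ over the fibers of this bundle. They are the restrictions to $F$ of the measures $\cQ_A$ and $\cP_Au$, so the stated formulas follow from Theorem \ref{gbthm}. Terms with more than $k=\dim F$ factors $\vt$ vanish on this bundle, so $P_F$ has order at most $k$. For a subcomplex, $\nc(A)$ is an integer combination of the normal cycles of closed simplices, and we take the same combination of the $Q_F$ and of the $P_F$.
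\end{proof}

\begin{proof}[Proof of Theorem \ref{symthm}]
Put $B(u_1,u_2)=-\kappa\Res\big(\hat u_1\,\sigma(\hat u_2)\big)$. Changing $\hat u_1$ or $\hat u_2$ by $O(r^n)$ changes $\hat u_1\sigma(\hat u_2)$ by a smooth form. So $B(u_1,u_2)$ is well defined, and it is natural and conformally invariant as before. Clearly $B(1,u)=Bu$ and $B(u,1)=0$.

Let $\rho=B(u_1,u_2)-B(u_2,u_1)$. By Lemma \ref{reslem} and \eqref{boxeq},
\[
d\rho=\kappa\Res\big((\hat u_1\Box\hat u_2-\hat u_2\Box\hat u_1)\,dv_-\big)=-\pi^*\big((u_1P_nu_2-u_2P_nu_1)\,dv_g\big).
\]
The part of $B(u_1,u_2)$ of weight zero is $u_1u_2$ times a fixed form, so $\rho$ vanishes on the fibers of $\pi$. Now apply Lemma \ref{thomlem} with $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqthm}]
For the second version of the theorem, read every identity below as holding on Legendrian planes.

Write $\rho=\sum\rho_j$, where $\rho_j$ is multiplied by $e^{j\omega}$ when $\omega$ is constant. The sum $\sum(e^{j\omega}-1)\rho_j$ is linear in $\omega$ only if $\rho_j=0$ for $j\ne0$, so we may assume $\rho=\rho_0$. Every term of $\rho$ then has weight at most $n-1$. By hypothesis $\rho_{e^{2\omega}g}-\rho_g$ equals its linearization $C_g\omega$, and $C_g$ is a differential operator of order at most $n-1$ with $C_g1=0$.

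For a flat metric, only the term of weight zero survives, and it is a constant multiple of the volume form of the fiber. After subtracting a multiple of $\tau$, we may therefore assume that $\rho$ vanishes for all flat metrics. It suffices to show that $C_\delta=0$ for the Euclidean metric $\delta$.

Fix a point $(0,\xi)\in S\mathbb R^n$ and $n-1$ tangent vectors there (spanning a Legendrian plane, in the second version). The value of $C_\delta\omega$ on these vectors is $(b(\partial)\omega)(0)$, for a polynomial $b=b_1+\dots+b_{n-1}$ with $b_k$ homogeneous of degree $k$. For each $y\ne0$, the metric $|x-y|^{-4}\delta$ is flat near $0$. Hence $b(\partial)\log|x|=0$ on $\mathbb R^n\setminus\{0\}$, and by homogeneity the same holds for each $b_k$. The distribution $b_k(\partial)\log|x|$ is then supported at the origin and homogeneous of degree $-k>-n$, so it is zero. Away from the origin, its Fourier transform is a nonzero multiple of $b_k(\zeta)|\zeta|^{-n}$. Thus $b=0$.
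\end{proof}

Conformal flatness cannot be omitted from Theorem \ref{uniqthm}. In dimension four the form $\epsilon\,\xi\,\eta\,W$ is nonzero and vanishes for flat metrics, and we will see presently that it transforms linearly.

\begin{proof}[Proof of Theorem \ref{fourthm}]
Write $[x,y,z,w]=\epsilon_{ijkl}x^iy^jz^kw^l$ for vector-valued forms. The curvature is $\sR^{ij}=W^{ij}+(\sP\vt)^i\wedge\vt^j+\vt^i\wedge(\sP\vt)^j$, so \eqref{foureq} reads
\[
\tau=\tfrac23[\xi,\eta,\eta,\eta]+2[\xi,\eta,\sP\vt,\vt]+\epsilon\,\xi\,\eta\,W+\iota_{\nabla J}dv_g+d[\xi,\sP\xi,\vt,\vt].
\]
We have $4e_g=(\frac14|W|^2+2J^2-2|\sP|^2)\,dv_g$ and $Q=-\Delta J+2J^2-2|\sP|^2$. This gives the first part of \eqref{dtaueq}. The second holds because only the first term of $\tau$ is nonzero on fibers.

We turn to \eqref{lineq}. Put $v=\nabla\omega$, $S=\nabla v$, $a=\langle v,\xi\rangle$ and $\alpha=\langle\xi,\vt\rangle$. Use orthonormal frames for $g$ and $\tilde g$ that differ by the factor $e^{-\omega}$. Then $\xi^i$ and the two-forms $W^{ij}$ are unchanged, $\tilde\vt=e^\omega\vt$, and
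\begin{gather*}
\tilde\eta=\eta+a\vt-\alpha v,\qquad e^{2\omega}\widetilde\sP=\sP-S+v\otimes d\omega-\tfrac12|v|^2,\\
e^{2\omega}\widetilde J=J-\tr S-|v|^2.
\end{gather*}
In particular, $\epsilon\,\xi\,\eta\,W$ changes linearly. The powers of $e^\omega$ cancel in $\tilde\tau$, which is thus a polynomial in the derivatives of $\omega$. It suffices to show that its quadratic part vanishes for every $g$. Indeed, $t\mapsto\tau_{e^{2t\omega}g}$ then has vanishing second derivative for all $t$. So $\tilde\tau=\tau+B\omega$ with $B$ linear, and comparing $B(\omega+u)$ with $B\omega+\widetilde Bu$ gives $\widetilde B=B$.

The quadratic part is $q_1+q_0$, where
\begin{align*}
q_1&=(2a^2-|v|^2)[\xi,\eta,\vt,\vt]+[\xi,\eta,(2d\omega-4a\alpha)v,\vt]\\
&\quad+\langle\eta,v\rangle\wedge[\xi,v,\vt,\vt]+a[\eta,v,\vt,\vt],\\
q_0&=-a[\xi,S\vt,\vt,\vt]+2\alpha\wedge[\xi,v,S\vt,\vt]\\
&\quad+\langle S\xi,\vt\rangle\wedge[\xi,v,\vt,\vt]+\iota_{2(\tr S)v-2Sv}\,dv_g.
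\end{align*}
For vectors $x,y$, write $\{x,y\}=\iota_y\iota_xdv_g$, and let $s=\tr S$. For a one-form $\mu$ on $X$, we have the algebraic identities
\begin{gather*}
[x,y,\vt,\vt]=2\{x,y\},\qquad \mu\wedge\{x,y\}=\iota_{\mu(y)x-\mu(x)y}\,dv_g,\\
\mu\wedge[x,y,z,\vt]=\mu(z)\{x,y\}-\mu(y)\{x,z\}+\mu(x)\{y,z\},\\
[x,y,S\vt,\vt]=s\{x,y\}-\{Sx,y\}-\{x,Sy\},\qquad [x,S\vt,\vt,\vt]=2\iota_{sx-Sx}\,dv_g.
\end{gather*}
Since $q_1$ is linear in $\eta$, we may take $\eta=\lambda z$, with $\lambda$ a one-form and $z\perp\xi$. Its four terms are then the wedge products of $\lambda$ with
\begin{gather*}
(4a^2-2|v|^2)\{\xi,z\},\qquad (2|v|^2-4a^2)\{\xi,z\}-2\langle v,z\rangle\{\xi,v\}-2a\{z,v\},\\
2\langle v,z\rangle\{\xi,v\},\qquad 2a\{z,v\},
\end{gather*}
which sum to zero. The four terms of $q_0$ are the contractions of $dv_g$ with
\begin{gather*}
-2a(s\xi-S\xi),\qquad 2s(a\xi-v)-2aS\xi+2\langle S\xi,\xi\rangle v-2\langle S\xi,v\rangle\xi+2Sv,\\
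2\langle S\xi,v\rangle\xi-2\langle S\xi,\xi\rangle v,\qquad 2sv-2Sv,
\end{gather*}
which also sum to zero. This proves \eqref{lineq}.

Now let $A$ be as in \eqref{Meq}. Write $\mu_M$ for the inward unit normal of $M$, $H_M=\tr L_M$ for its mean curvature, and $R$ for the scalar curvature of $g$. McKeown computes the Allendoerfer-Weil integrands in \cite[Section 2.2]{m21}. In our normalization, his result is that $4\Phi_g$ contributes
\begin{align*}
2(\mathcal L_M+T_M)+\tfrac23\Delta_MH_M+\tfrac16\mu_M(R)&\quad\text{on }M,\\
2(G+U)+\tfrac23(\nu_MH_M+\nu_NH_N)&\quad\text{on }\Sigma.
\end{align*}
The term $\iota_{\nabla J}dv_g$ contributes $-\frac16\mu_M(R)$ on $M$ and nothing on $\Sigma$.

For the last term of \eqref{foureq}, let $\psi=2\iota_{\sP\xi}\iota_\xi dv_g$. Over $M$ we have $\xi=-\mu_M$ and $\psi=\iota_{Y_M}dv_M$, where $Y_M$ is the tangential part of $\Ric(\xi)$. By the Codazzi equation,
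\[
Y_M=\dive\mathring L_M-\tfrac23\nabla H_M.
\]
For $\phi\in C^\infty(X)$, the three-form $d\phi\wedge\psi$ is horizontal, so it vanishes on the part of $\nc(A)$ over $\Sigma$. Therefore
\[
\int_{\nc(A)}\phi\,d\psi=-\int_{\nc(A)}d\phi\wedge\psi=\sum_{F=M,N}\Big(\int_F\phi\dive Y_F+\oint_\Sigma\phi\,\langle Y_F,\nu_F\rangle\Big).
\]
Adding the three contributions gives \eqref{QMeq} and \eqref{QSeq}.
\end{proof}

We end with the two comparisons promised in the introduction. Under conformal change, the one-form $\dive\mathring L$ on a hypersurface in a four-manifold becomes $e^{-\omega}(\dive\mathring L+2\mathring L(\nabla\omega,\cdot))$. So the two-form $\iota_{\dive\mathring L}dv_M$ changes linearly. The extra terms in \eqref{QMeq} and \eqref{QSeq} are its exterior derivative and, up to sign, its restriction to $\Sigma$. They therefore change linearly too, and by Green's theorem their integrals cancel. Since $\mathcal L$ and $G$ are pointwise conformal invariants, Corollary \ref{facecor} yields \eqref{Meq} and the linear laws for $T$ and $U$.

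Finally, for a smooth convex body in $\mathbb R^4$ with boundary $M$, equation \eqref{QMeq} reads $2(\mathcal L+T)=Q_M-\frac23\Delta_MH$. Testing against $\phi=\frac12|x|^2$ gives
\[
\int_M\phi\,\Delta_MH=\int_M\big(3H-H^2\langle x,\xi\rangle\big).
\]
Let the bodies converge to a polytope with the origin in its interior. Then $\int H$ stays bounded, while $\int H^2\to\infty$ because the measures $H\,dv_M$ concentrate on the faces of codimension two. Hence $\int\phi(\mathcal L+T)$ diverges, whereas $\int\phi\,Q_M$ converges to the integral of $\phi$ against the $Q$-curvature measure of the polytope.

\end{document}
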